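\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Analytic solution for the effect of\\[2mm] radiation-like solid on CMB anisotropies}

\vskip 8mm {\bf Abstract}
\end{center}

\noindent We derive the small-angle CMB temperature and polarization spectra in a universe with radiation-like solid, for a finite ratio $\xi$ of shear modulus to radiation density and with a proved order of the error. We include cold dark matter, baryons, Silk damping and free-streaming neutrinos. Earlier small-angle results were numerical and treated neutrinos as a fluid. The effect consists of a smooth factor and a shift of the acoustic peaks. The smooth factor is large enough to account for the signal reported for $\xi\sim10^{-4}$, but it only redefines the primordial amplitude and spectral index. The shift cannot be removed in this way. For a known background and multipoles $l\le L$, it gives an ideal sensitivity to $\xi$ that improves as $L^{-5/2}$ and is about $10^{-5}$ at $L=3000$. We also show that massless neutrinos cancel the shear stress of the solid outside the horizon.

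\section{Introduction}

Elastic media have been studied in cosmology as models of the dark sector [{\it Bucher, Spergel}, 1999; {\it Battye, Moss}, 2007] and of inflation [{\it Gruzinov}, 2004; {\it Endlich et al.}, 2013]. A {\it radiation-like solid} is such a medium with pressure equal to one third of its energy density. It dilutes like radiation, so its shear modulus $\mu$ can be seen only in perturbations.

{\it Balek and \v{S}kovran} [2014, 2015] solved the equations for perturbations in the radiation era in terms of Bessel functions. They found that the solid makes superhorizon modes evolve, and computed its effect on the lowest multipoles of the cosmic microwave background (CMB). {\it M\'esz\'aros} [2017] added decoupled cold dark matter (CDM) and integrated the equations numerically. He found that for $\xi=10^{-4}$ the change in the temperature spectrum exceeds the cosmic variance for some $l\gtrsim3000$, and that the quadrupole diverges at long wavelengths. {\it M\'esz\'aros and Balek} [2017] reached the same conclusions with neutrinos described as a separate ideal fluid. We know of no later computation of the small-angle effect.

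In this work we solve the problem analytically, for finite $\xi$ and an arbitrary fraction $f$ of free-streaming radiation. The model of {\it M\'esz\'aros} [2017] is the case $f=0$. The main results are the following.
\begin{itemize}
\item The short-wavelength solution (\ref{main}), with its error proved to be $O(\ln k/k)$.
\item Its amplitude and phase to all orders in $\xi$ and $f$, given by (\ref{Z0}) and (\ref{series}). These extend the result of {\it Bashinsky and Seljak} [2004], which is for $\xi=0$ and first order in $f$.
\item The temperature and polarization spectra (\ref{Cl}) and the sensitivity (\ref{ximin}).
\item The cancellation of the superhorizon stress by massless neutrinos. Up to a small transient, it removes the extra spectral tilt and the divergence of the quadrupole.
\end{itemize}

Several ideas come from earlier work. The form of the acoustic solution without a solid is standard [{\it Hu, Sugiyama}, 1996], as is the splitting of the spectrum into smooth and oscillating parts [{\it Mukhanov}, 2004]. Our Laplace transform is a version of the real-space method of {\it Bashinsky and Seljak} [2004], and a series related to ours is known for tensor modes [{\it Dicus, Repko}, 2005]. Neutrinos are known to compensate a prescribed anisotropic stress, such as that of a magnetic field [{\it Kojima et al.}, 2010; {\it Giovannini}, 2009; {\it Adamek et al.}, 2011]. In a solid the stress is not prescribed, since it is proportional to the adiabatic perturbation itself.

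The second section contains the equations, the third their solution and the fourth the CMB spectra. The last section discusses the scope of the results. The speed of light and $16\pi G$ are set to 1.

\section{Equations for perturbations}

We consider a flat universe with three components $I=p,d,\nu$. These are a plasma of photons, baryons and solid moving together, the CDM, and massless free-streaming neutrinos. The solid has flat internal geometry. Let $\rho^r$ be the total density of photons, solid and neutrinos, and put
\begin{equation}
\xi=\frac{\mu}{\rho^r},\qquad f=\frac{\rho^\nu}{\rho^r},\qquad
c^2=\frac13+\frac{\xi}{1-f},\qquad g=\xi+\frac{4f}{15}.
\end{equation}
We assume $0<c<1$, and either $f=0$ with $\xi<1/24$, or $0<f<1$ with $g>0$. Three standard neutrinos give $f\approx0.41$.

With $\zeta=\eta/\eta_*$ and $\eta_*=\eta_{eq}/(\sqrt2-1)$, the scale parameter is $a=a_{eq}X$, where $X=\zeta(\zeta+2)$. For a plane wave we put $s=k\eta_*$, $\eps=1/s$ and $x=k\eta=s\zeta$. A dot denotes $d/dx$ and a prime $d/d\zeta$. We also define
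\[
h=\dot X/X,\qquad w=4/(sX)^2,\qquad R=3\rho^b/[4(1-f)\rho^r],
\]
where $\rho^b$ is the baryon density. The weights $e_I=3(\rho_I+p_I)/(4\rho^r)$ are $e_p=(1-f)(1+R)$, $e_\nu=f$ and $e_d\propto X$.

Let $\Phi$ and $\Psi$ be the potentials in $g_{00}$ and $g_{ij}$ in Newtonian gauge, and let $W=\Phi+\Psi$ and $\delta_I=\delta\rho_I/(\rho_I+p_I)-3\Psi$. Then $\delta_p$ is the variable $\E$ of the earlier papers, which also measures the shear strain of the solid. Neutrinos are described by $N(x,u)=\delta T_\nu/T_\nu-\Psi$, where $u$ is the cosine of the angle between their momentum and $\mathbf k$. Brackets $\av{\ }$ denote the average over $u\in[-1,1]$, so that $\delta_\nu=3\av N$.

We use the standard equations of {\it Ma and Bertschinger} [1995], with the elastic and viscous stress of {\it M\'esz\'aros} [2017] added to the plasma. The conservation laws and the kinetic equation are
\begin{gather}
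\ddot\delta_I+(1-\kappa_I)h\dot\delta_I+F_I=-\kappa_I\Psi-\Phi,\label{osc}\\
\dot N+iuN=-iuW,\label{kin}
\end{gather}
where $\kappa_p=1/(1+R)$, $\kappa_d=0$, $\kappa_\nu=1$ and
\[
F_p=\kappa_pc^2\E+s\sigma\dot\E,\qquad F_d=0,\qquad F_\nu=3\av{u^2N}.
\]
The Einstein equations are
\begin{equation}\label{ein}
\begin{gathered}
\Psi=-2w\sum_Ie_I(\delta_I+3\Psi-3h\dot\delta_I),\qquad
\dot\Psi+h\Phi=-2w\sum_Ie_I\dot\delta_I,\\
\Phi-\Psi=6w\Pi,\qquad \Pi=\xi\E+2f\av{P_2N}+e_ps\sigma\dot\E,
\end{gathered}
\end{equation}
where $P_2(u)$ is the Legendre polynomial.

The viscosity parameter $\sigma$ is of the order of the comoving photon mean free path divided by $\eta_*$. We write $\sigma=\sigma_0\chi(\zeta)$ with a fixed smooth profile $\chi\ge0$. It is analytic and $O(\zeta^2)$ at $\zeta=0$, as it is for Thomson scattering. We consider only $s\sigma_0\le1$, since a viscous description fails at wavelengths below the mean free path.

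Outside the horizon it is better to use $\beta_I=\Psi-h\dot\delta_I$ and $M=N-iu\dot\delta_\nu$. Since $\dot h=h^2-2w\sum e_I$, equations (\ref{osc})--(\ref{ein}) become
\begin{equation}\label{first}
\begin{aligned}
h\dot\delta_I&=-\beta_I-2w\T,\qquad \T=\sum_Je_J(\delta_J+3\beta_J),\\
\dot\beta_I&=h(\kappa_I\beta_I+F_I)+\frac{2w}{h}\sum_Je_J(\beta_J-\beta_I),\\
\dot M&=u^2\dot\delta_\nu-iu\big(M-3\av{u^2M}\big).
\end{aligned}
\end{equation}
For $f=0$ the neutrino variables are dropped. What remains are the four equations integrated by {\it M\'esz\'aros} [2017], with $\beta_p=\tilde{\mathcal H}\tilde{\mathcal B}$ and $\beta_d=\tilde{\mathcal H}\theta$ in his notation.

\section{Evolution of perturbations}

\subsection{Long wavelengths}

Written in terms of $\zeta$, the system (\ref{first}) is regular at $s=0$. There all $\delta_I$ have the same derivative and $M'=u^2\delta_\nu'$. For adiabatic initial data we thus have $\delta_I=\E$.

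Suppose that neutrinos decouple instantly at $\zeta_\nu$, when $\E=\E_\nu$ and $M=\E_\nu/3$. Afterwards $M=\frac13\E+\frac23(\E-\E_\nu)P_2$. Neglecting the small viscosity in this limit, we get
\[
\Pi=g(\E-\E_\infty),\qquad \E_\infty=\frac{4f}{15g}\,\E_\nu .
\]
For $f=0$, and before decoupling, one puts $g=\xi$ and $\E_\infty=0$. We insert $\Phi=\beta_d+h\dot\delta_d+6w\Pi$ into (\ref{osc}) for the CDM, multiply by $s^2$ and let $s\to0$. This gives
\begin{equation}\label{long}
(X^2\E')'=-24g(\E-\E_\infty).
\end{equation}
Hence $\E-\E_\infty$ is a combination of $\mathcal G_\lambda$ and $\mathcal G_{-\lambda}$, where
\begin{equation}\label{G}
\mathcal G_\lambda=(\zeta+1+\lambda)\,\zeta^{(\lambda-1)/2}(\zeta+2)^{-(\lambda+1)/2},
\qquad\lambda=\sqrt{1-24g}.
\end{equation}
Indeed, $X^2\mathcal G_\lambda'=(\lambda^2-1)\zeta^{(1+\lambda)/2}(\zeta+2)^{(1-\lambda)/2}$, whose derivative is $(\lambda^2-1)\mathcal G_\lambda$. For $\lambda=0,1$ the second solution is obtained as a limit.

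For $f=0$ we recover the power law of {\it Balek and \v{S}kovran} [2014]. If the solid forms at $\eta_s$, when $\E=\E_{in}$ and $\E'=0$, then for $\eta_s\ll\eta\ll\eta_*$
\begin{equation}\label{Ek}
\E=\E_kx^{-m},\qquad \E_k=\frac{1-m}{1-2m}(k\eta_s)^m\E_{in},\qquad
m=\frac{1-\sqrt{1-24\xi}}2\approx6\xi .
\end{equation}

For $f>0$ the behavior is different. Both powers $\zeta^{(-1\pm\lambda)/2}$ decay, and $\E$ tends to $\E_\infty$, which is a $k$-independent multiple of $\E_{in}$. In this case we put
\[
m=0,\qquad \E_k=\E_\infty .
\]
The constant solution has $\Pi=\T=0$, so the neutrinos cancel the stress of the solid. The terms of order $k^{-2}$ in $\Psi=-2w\T$ and in $\Phi-\Psi=6w\Pi$ are then absent, and so is the tilt $k^m$.

After recombination, at $\zeta_r$, photons obey the same equation as $M$. A mode with $k\to0$ therefore produces today, at $\zeta_0$, the anisotropy $\frac23P_2(u)[\E(\zeta_0)-\E(\zeta_r)]$. For $f=0$ it is of order $\xi\E_k$ however small $k$ is, which is why $C_2$ diverges.

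For $f>0$ the constant solution persists for any expansion history, because $\mu/\rho^\nu$ is constant, and it produces no anisotropy. Only the transient contributes. For $f\approx0.41$ and small $\xi$ the exponent $\lambda$ is imaginary, so by (\ref{G}) the transient is $O(\xi\zeta_\nu^{1/2})\E_k$ at recombination. The coefficient of the divergence is thus reduced by a factor $O(\zeta_\nu)$, where $\zeta_\nu<10^{-6}$.

From now on we drop the transients and normalize to $\E_k=1$. To continue this mode to finite $k$, write (\ref{first}) as $x\dot Y=\mathcal A(x,\eps)Y$, with $Y=(\E,\delta_d,M,\beta_I)$ and $M\in C^1[-1,1]$. The operator $\mathcal A$ is bounded and analytic for $|x|\le2$ and small $\eps$. The system defined by its value at $x=0$ is block triangular:
\begin{itemize}
\item $\delta_d-\E$ and $M-u^2\E$ are constant;
\item $x\dot\E=-2\T$ and $x\dot\T=-\T+3\Pi$, with $\Pi-g\E$ constant;
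\item $\beta_p-\beta_\nu$ and $\beta_d$ have the diagonal entries $-1$ and $-2$.
\end{itemize}
The spectrum consists of $0,-1,-2$ and $(-1\pm\lambda)/2$, and contains no number $j-m$ with integer $j\ge1$. Hence the Frobenius series $Y=x^{-m}(Y_0+Y_1x+\dots)$ converges and is analytic in $\eps$ and $\xi$. Marking the radiation-era solution ($\eps=0$) by the superscript 0, we have
\begin{equation}\label{match}
Y(1)=Y^0(1)+O(\eps).
\end{equation}

\subsection{Short wavelengths}

Define
\[
r_s=c\eta_*\!\int_0^\zeta\!\frac{d\zeta}{\sqrt{1+R}},\qquad
k_D^{-2}=\frac{\eta_*^2}2\int_0^\zeta\!\sigma\,d\zeta,\qquad
\varrho=\frac{e^{-k^2/k_D^2}}{(1+R)^{1/4}},
\]
and $Q=1+\sigma_0s^2$, which is of order $1+k^2/k_D^2$. We will prove that for fixed $\zeta\in(0,\zeta_r]$ and large $s$,
\begin{equation}\label{main}
\begin{aligned}
\E&=-A\varrho\cos(kr_s+\varphi)+O(Q^2\ln s/s),\\
\dot\E&=\frac{cA\varrho}{\sqrt{1+R}}\sin(kr_s+\varphi)+O(Q^2\ln s/s),
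\end{aligned}
\end{equation}
while $\Phi,\Psi=O(\ln^2s/s^2)$. The constants $A$ and $\varphi$ depend only on $\xi$ and $f$. Moreover, the derivatives with respect to $\xi$ are obtained by differentiating $kr_s$ alone, with an error $O(Q^2\ln s)$.

In the proof $1\le x\le s\zeta_r$, $\Lambda(x)=1+\ln x$, and $C$ denotes constants independent of $s$ and $\sigma_0$. On this interval $R$, $e_d$, $wx^2-1$ and $hx-1$ are all $O(\eps x)$.

\medskip\noindent{\it Bounds.}
Let $\mathbf n=(\delta_\nu,\dot\delta_\nu,\av{P_2N})$. Each entry has the form $\av{PN}$ with a polynomial $P(u)$, since $\dot\delta_\nu=-3i\av{uN}$. From (\ref{kin}),
\begin{equation}\label{mom}
\mathbf n(x)=\mathbf n_{free}(x-1)+\int_1^x\mathbf G(x-\bar x)W(\bar x)\,d\bar x,
\end{equation}
where $\mathbf n_{free}(t)$ and $\mathbf G(t)$ have the entries $\av{PN(1,u)e^{-iut}}$ and $-i\av{uPe^{-iut}}$. Integration by parts in $u$ shows that these functions and their derivatives are $O(1/(1+t))$.

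Put $E_r=|\E|+|\dot\E|+|\mathbf n|$ and $E_d=|\delta_d|+x|\dot\delta_d|$. Solving the first equation in (\ref{ein}) for $\Psi$ gives
\begin{equation}\label{pot}
\Psi=-\frac{2w\sum e_I(\delta_I-3h\dot\delta_I)}{1+6w\sum e_I},\qquad
|\Phi|+|\Psi|\le C\Big(\frac{E_r}{x^2}+\frac{\eps E_d}{x}\Big).
\end{equation}
Without the gravitational force, the energy $(1+R)|\dot\E|^2+c^2|\E|^2$ would not increase. The CDM satisfies $d(X\dot\delta_d)/dx=-X\Phi$. With (\ref{mom}) and (\ref{pot}), these facts give
\begin{align*}
E_r(x)&\le C+C\int_1^x\Big(\frac{E_r}{\bar x^2}+\frac{\eps E_d}{\bar x}\Big)d\bar x,\\
E_d(x)&\le C\Lambda(x)+C\int_1^x\Lambda(x/\bar x)\Big(\frac{E_r}{\bar x}+\eps E_d\Big)d\bar x .
\end{align*}
Since $\eps\int_1^{s\zeta_r}\Lambda(s\zeta_r/\bar x)\,d\bar x\le2\zeta_r$, Gr\"onwall's inequality applied to the second line yields $E_d(x)\le C\Lambda(x)^2\sup_{\bar x\le x}E_r(\bar x)$. We insert this into the first line and apply the inequality again, using that $\eps\ln^3s$ is bounded. The result is
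\begin{equation}\label{apriori}
E_r\le C,\qquad E_d\le C\Lambda(x)^2 .
\end{equation}
With (\ref{pot}), this proves the claim about the potentials.

For $\eps=0$ the bound on $E_r$ holds for all $x\ge1$. Thus $W^0=O(x^{-2})$, and (\ref{mom}) gives $\mathbf n^0=O(1/x)$. The equation $\ddot\E^0+c^2\E^0=-W^0$ then implies
\begin{equation}\label{rad}
\E^0(x)=-\re\big(Ze^{icx}\big)+O(1/x),\qquad Z=Ae^{i\varphi},
\end{equation}
and the corresponding formula for $\dot\E^0$. This defines $A$ and $\varphi$.

\medskip\noindent{\it Comparison with the radiation era.}
The phases of $\E(x)$ and $\E^0(x)$ drift apart, so we compare the solutions at equal acoustic phase. Let $dy=dx/\sqrt{1+R}$ with $y(1)=1$. Then $x=y(1+O(\eps y))$ and $cy=kr_s+O(\eps)$. With $\gamma=-\partial_y\ln\varrho\ge0$, equation (\ref{osc}) gives
\begin{align*}
[(\partial_y+\gamma)^2+c^2]\,\E&=-\Psi-(1+R)\Phi+(\partial_y\gamma+\gamma^2)\E,\\
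[(\partial_y+\gamma)^2+c^2]\,\varrho\E^0(y)&=-\varrho W^0(y).
\end{align*}
The retarded Green function of this operator is $[\varrho(y)/\varrho(\bar y)]\sin[c(y-\bar y)]/c$. It is bounded because $\varrho$ decreases. Put
\[
D_p=|\E-\varrho\E^0(y)|+|(\partial_y+\gamma)(\E-\varrho\E^0(y))|,\qquad
D_\nu=|\mathbf n-\mathbf n^0(y)| .
\]
By (\ref{match}), both are $O(Q\eps)$ at $y=1$. There are four further contributions.
\begin{enumerate}
\item We have $\gamma=O(Q\eps)$ and $\partial_y\gamma+\gamma^2=O(Q^2\eps^2)$. The last term of the first equation therefore contributes $O(Q^2\eps)$ to $D_p$.
\item The terms in the potentials proportional to $\delta_d$ are $O(\eps\Lambda^2/y)$ by (\ref{apriori}), and their derivatives are $O(\eps\Lambda^2/y^2)$. Integrating the sine by parts, and using that $\varrho(y)/\varrho(\bar y)$ has total variation at most 1, we find that they contribute $O(\eps)$ to $D_p$. To $D_\nu$ they contribute $O(\eps\Lambda^3)=O(\eps y)$.
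\item Without these terms, both $\Psi+(1+R)\Phi-\varrho W^0(y)$ and $W-W^0(y)$ are bounded by $C(D_p+D_\nu+Q\eps y)/y^2$. This follows from (\ref{ein}), (\ref{pot}), (\ref{apriori}) and $\varrho=1+O(Q\eps y)$.
\item In (\ref{mom}), $x-\bar x=(y-\bar y)(1+O(\eps y))$ and $x-\bar x\ge y-\bar y$. The decay of the derivative of $\mathbf G$ gives $\mathbf G(x-\bar x)-\mathbf G(y-\bar y)=O(\eps y)$, and likewise for $\mathbf n_{free}$. As $W^0$ is integrable, this contributes $O(\eps y)$ to $D_\nu$.
\end{enumerate}
With $J(y)=\int_1^y(D_p+D_\nu)\bar y^{-2}d\bar y$ we obtain
\[
D_p\le CQ^2\eps\Lambda(y)+CJ,\qquad D_\nu\le CQ\eps y+CJ .
\]
Hence $J\le CQ^2\eps\Lambda+C\int_1^yJ\bar y^{-2}d\bar y$, and Gr\"onwall's inequality gives $J,D_p\le CQ^2\eps\Lambda(y)$. At fixed $\zeta$ the variable $y$ is of order $s$, so (\ref{main}) follows from (\ref{rad}).

\medskip\noindent{\it Derivative with respect to $\xi$.}
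The bounds on $E_r$, $E_d$ and $D_p$ remain valid for complex $\xi$ with $|\im\xi|\le\eps$. The Green function stays bounded, and the energy estimate only acquires a force $O(\eps)\E$ acting over a time $O(1/\eps)$. Cauchy's estimate then gives $\partial_\xi(\E-\varrho\E^0)=O(Q^2\ln s)$, the same for the time derivative, and $\partial_\xi W=O(\ln^2s/s)$ at fixed $\zeta$.

Similarly, $W^0(y)=O(y^{-2})$ for $|\im\xi|=O(1/y)$, so $\partial_\xi W^0=O(1/y)$. By variation of constants, $\E^0=-\re[Z(y)e^{icy}]$ with $dZ/dy=-(i/c)e^{-icy}W^0$. Therefore $\partial_\xi Z(y)=O(\Lambda(y))$, which completes the proof.

\subsection{Amplitude and phase}

In this subsection $\eps=0$ and the superscript is omitted.

For $f=0$ the function $b=x\beta_p$ is proportional to $\sqrt x\,J_{1/2-m}(cx)$, and $c^2\E=\dot b-2b/x$ [{\it Balek, \v{S}kovran}, 2015, equations (7)--(9)]. The normalization $\E\to x^{-m}$ means $b\to-c^2x^{1-m}/(1+m)$ as $x\to0$. The large-argument form of the Bessel function then gives
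\begin{equation}\label{Z0}
A=\Big(\frac c2\Big)^m\frac{\Gamma(3/2-m)}{(1+m)\,\Gamma(3/2)},\qquad\varphi=\frac{\pi m}2\qquad(f=0).
\end{equation}

For $f>0$ the initial values found in section 3.1 are $\E=1$ and $N=\frac13-\frac{5\xi}{2f}P_2$. The equations are symmetric under $(x,u)\to(-x,-u)$. Hence $\T$ and $\Pi$ are $O(x^2)$, and the potentials are regular even functions of $x$. Denoting the Laplace transform by $\hat W(p)=\int_0^\infty e^{-px}W\,dx$, we get from $\ddot\E+c^2\E=-W$
\begin{equation}\label{ZW}
Z=-1-\frac ic\,\hat W(ic).
\end{equation}

Put $\Delta=\Phi-\Psi=6\Pi/x^2$. Combining the time-time and the spatial trace Einstein equations with $\delta p=\delta\rho/3$, and evaluating (\ref{ein}) at $x=0$, we find
\begin{equation}\label{trace}
\ddot W+\frac4x\dot W+\frac13W=\ddot\Delta+\frac2x\dot\Delta+\Delta,\qquad
3W(0)-\Delta(0)=-\frac43 .
\end{equation}
Expand $\E$, $W$, $\Delta$ and the part of $N$ even in $u$ in the form $W=\sum_jW_j(-x^2)^j/(2j)!$. Then
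\begin{equation}\label{rec}
\begin{gathered}
\E_{j+1}=c^2\E_j+W_j,\qquad N_{j+1}=u^2(N_j+W_j),\\
\Delta_j=-\frac{3\big(\xi\E_{j+1}+2f\av{P_2N_{j+1}}\big)}{(j+1)(2j+1)},\\
(2j+3)W_j-(2j+1)\Delta_j=(2j-1)\big(\tfrac13W_{j-1}-\Delta_{j-1}\big),
\end{gathered}
\end{equation}
where the last right-hand side is $-4/3$ for $j=0$. After substitution, the coefficient of $W_j$ in the last equation is $2j+3+3g/(j+1)>0$. Each $W_j$ is thus determined as a rational function of $\xi$ and $f$. For $\xi=0$ one finds $W_0=-(20+4f)/(45+12f)$, the standard adiabatic value.

Let $B_j=1+\sum_{i<j}|W_i|$. Since $c<1$ and $|u|\le1$, the first line of (\ref{rec}) gives $|\E_j|+|N_j|\le CB_j$. The other two lines give $|W_j|\le\frac13|W_{j-1}|+CB_j/j^2$. Summing, we get $B_{n+1}\le C+C\sum_{j=1}^nB_j/j^2$, so $B_n$ is bounded.

Consequently $\hat W=\sum_j(-1)^jW_jp^{-2j-1}$ converges for $|p|>1$. This function is odd and is also analytic for $\re p>0$, so it is analytic outside the segment $[-i,i]$. The substitution $p=(1-t^2)/(2t)$ maps the unit disc onto this domain. Expanding $p^{-2j-1}$ in $t$, we obtain
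\[
\hat W=\sum_{n\ge0}a_nt^{2n+1},\qquad a_n=\sum_{j=0}^n(-1)^j2^{2j+1}\binom{n+j}{2j}W_j .
\]
Because $W=O(x^{-2})$, the transform is H\"older continuous with exponent $3/4$ for $\re p\ge0$. By oddness it has the same continuity on the whole circle $|t|=1$. By Bernstein's theorem, a function with H\"older exponent above $1/2$ has an absolutely convergent Fourier series. We may therefore put $t=e^{-i\arcsin c}$, which corresponds to $p=ic$, and (\ref{ZW}) becomes
\begin{equation}\label{series}
Ae^{i\varphi}=-1-\frac ic\sum_{n\ge0}a_n\,e^{-i(2n+1)\arcsin c}\qquad(f>0).
\end{equation}
This is exact in both $\xi$ and $f$.

The first-order terms can be found in closed form. Multiplying (\ref{trace}) by $x$ and transforming gives
\[
\Big(p^2+\frac13\Big)\frac{d\hat W}{dp}-2p\hat W=(p^2+1)\frac{d\hat\Delta}{dp}+\frac43 .
\]
Letting $p\to ic$ and using (\ref{ZW}), we obtain
\begin{equation}\label{ident}
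Z=\frac2{3c^2}-1-\frac1{2c^2}\int_0^\infty\Big[6(1-c^2)\Pi+\Big(c^2-\frac13\Big)x^2W\Big]e^{-icx}\frac{dx}x .
\end{equation}
At large $x$ we have $\Pi=\xi\E+O(1/x)$ and $x^2W=[6\xi-4(1-f)]\E+O(1/x)$. The terms with $\E$ cancel in the bracket, so the integral converges absolutely. For small parameters the integrand is $O(|\xi|+f)/(1+x^2)$, and we may expand under the integral sign.

With $z=x/\sqrt3$, the zeroth-order solution is $\E=2\sin z/z-\cos z$ and $x^2W=4(\cos z-\sin z/z)$. The initial neutrino quadrupole streams freely and adds $-\xi K$ to $\Pi$, where $K=5\av{P_2^2\cos ux}$. The part of $Z$ linear in $\xi$ is therefore
\[
-6\xi\Big[1+\int_0^\infty\Big(\frac{\sin z}z-K\Big)e^{-iz}\frac{dx}x\Big].
\]
Both $\sin z/z$ and $K$ are averages of $\cos ux$. The first has uniform weight on $[0,c]$, where now $c=1/\sqrt3$, and the second has weight $5P_2^2$ on $[0,1]$. Up to a term independent of $u$, which cancels in the difference,
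\[
\int_{0^+}^\infty\cos ux\;e^{-icx}\frac{dx}x=-\frac12\ln|c^2-u^2|-\frac{i\pi}2\Theta(c-u),
\]
with $\Theta$ the step function. The two averages of $\Theta$ are $1$ and $2c/3$. The two averages of the logarithm are $2\ln2c-2$ and $\ln\frac23+\frac{2c}3\ln(2+\sqrt3)-\frac{16}{15}$. We take the terms linear in $f$ from {\it Bashinsky and Seljak} [2004]. To first order,
\begin{equation}\label{lin}
\begin{aligned}
A&=1-\Big[\frac{44}5-3\ln2+\frac2{\sqrt3}\ln(2+\sqrt3)\Big]\xi-0.2683f,\\
\varphi&=\Big(3-\frac2{\sqrt3}\Big)\pi\xi+0.1912\,\pi f .
\end{aligned}
\end{equation}
The phase $1.85\pi\xi$ differs from the value $3\pi\xi$ in (\ref{Z0}). The reason is that the transient decays ever more slowly as $g\to0$, so the limits $f\to0$ and $\zeta_\nu\to0$ do not commute.

\section{CMB power spectrum}

We describe last scattering as {\it M\'esz\'aros} [2017] does, by the Sachs--Wolfe and Doppler terms multiplied by the finite thickness factor $e^{-\Sigma k^2}$. We add the $E$-polarization, whose source in the tight-coupling approximation is proportional to $(1-u^2)k\dot\E$ [{\it Zaldarriaga, Harari}, 1995].

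Let $D=\eta_0-\eta_r$, and let $\mathcal P(k)\propto k^{n-1}$ be the variance of $\E_k$ per unit $\ln k$. By section 3.1, $n=n_s+2m$, where $n_s$ is the primordial index. We assume $n<3$. At small angles the standard flat-sky projection (see {\it Mukhanov} [2004] for the temperature) reads
\begin{equation}\label{flat}
\frac{l^2C_l^{\alpha\beta}}{2\pi}=\int_1^\infty\frac{dv}{v^2\sqrt{v^2-1}}\,
\mathcal P(k)\,e^{-2\Sigma k^2}\re(\tau_\alpha\tau_\beta^*),\qquad\alpha,\beta=T,E,
\end{equation}
where $k=lv/D$ and $u^2=1-v^{-2}$. The sources, evaluated at recombination, are
\[
\tau_T=\frac13\E+W+iu\dot\E,\qquad \tau_E=-\frac{\dot\E}{3c_rv},\qquad c_r=\frac c{\sqrt{1+R(\zeta_r)}}.
\]
A factor independent of $v$ has been absorbed into the normalization of $E$. Introduce
\[
\theta_s=\frac{r_s}D,\qquad q=\frac{l^2}{l_D^2},\qquad l_D^{-2}=\frac{2(\Sigma+k_D^{-2})}{D^2}.
\]
We consider large $l$ with $q$ bounded and $\Sigma k_D^2$ fixed. The Gaussian factor then controls the powers of $Q$ in (\ref{main}). Modes with $s\sigma_0>1$ carry an exponentially small Gaussian weight and are omitted.

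By (\ref{main}), with $\psi=\theta_slv+\varphi$, the sources are $-\frac13A\varrho(\cos\psi-3iuc_r\sin\psi)$ and $-\frac13A\varrho v^{-1}\sin\psi$, up to errors $O(Q^2\ln s/s)$. Their products split into smooth terms and terms containing $e^{2i\psi}$. For the smooth terms, the substitution $v^2=1+t$ gives
\[
\int_1^\infty\frac{v^{n-3-j}e^{-qv^2}}{\sqrt{v^2-1}}\,dv=\frac{\sqrt\pi}2e^{-q}U_j,\qquad
U_j=U\Big(\frac12,\frac{n-1-j}2,q\Big),
\]
where $U$ is Tricomi's confluent hypergeometric function. With the additional factor $e^{2i\psi}$, the integral is dominated by the endpoint $v=1$. It equals $\frac12\sqrt\pi e^{-q}\Omega+O(l^{-3/2})$, where
\[
\Omega=\frac{e^{2i(\theta_sl+\varphi)}}{\sqrt{q-i\theta_sl}} .
\]
Collecting the terms, we obtain the matrix $\mathbf C_l$ of the $TT$, $TE$ and $EE$ spectra,
\begin{equation}\label{Cl}
\frac{l^2\mathbf C_l}{2\pi}=\frac{\sqrt\pi A^2\mathcal P(l/D)\,e^{-q}}{36\sqrt{1+R(\zeta_r)}}
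\left[\begin{pmatrix}S_T+\re\Omega&\im\Omega\\ \im\Omega&S_E-\re\Omega\end{pmatrix}
+O\Big(\frac{\ln l}l\Big)\right],
\end{equation}
with $S_T=U_0+9c_r^2(U_0-U_2)$ and $S_E=U_2$. No expansion in $\xi$ has been made.

The solid enters (\ref{Cl}) mainly in two ways. The first is the smooth factor $A^2\mathcal P$. For $f=0$, by (\ref{Ek}) and (\ref{Z0}), its relative change to first order is
\begin{equation}\label{smooth}
12\xi\Big(\ln\frac{2k\eta_s}{\sqrt3}+\gamma_E-2\Big),
\end{equation}
where $\gamma_E$ is Euler's constant. For every $\xi$ this factor is a power of $k$. It cannot be distinguished from a change in the primordial amplitude and index.

The second is the dilation of $\theta_s\propto c$. We insert the derivative of (\ref{main}) into (\ref{flat}) and evaluate the endpoint contribution as before. At $\xi=0$ and fixed $\mathcal P$, the derivative $\partial_\xi\mathbf C_l$ is given by (\ref{Cl}) with the square bracket replaced by
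\begin{equation}\label{dC}
\frac{3\theta_sl}{1-f}\begin{pmatrix}-\im\Omega&\re\Omega\\ \re\Omega&\im\Omega\end{pmatrix}+O(\ln l).
\end{equation}
For $1\ll q\ll\theta_sl$ we have $S_T\approx S_E\approx l_D/l$. The linear change in the temperature spectrum then reduces to
\begin{equation}\label{shift}
\frac{\Delta_\xi C_l}{C_l}\approx-\frac{3\xi}{1-f}\,\frac{\sqrt{\theta_s}\;l^{3/2}}{l_D}
\sin\Big(2\theta_sl+2\varphi+\frac\pi4\Big).
\end{equation}

To compare with the numerical work, take $\theta_s=0.0104$ [{\it Planck Collaboration}, 2020], $l_D\approx1100$ [{\it Mukhanov}, 2004] and $D\approx50\eta_*$. We also take $\eta_s=10^{-9}\eta_*$, the value used by {\it M\'esz\'aros and Balek} [2017]. For $f=0$, $\xi=10^{-4}$ and $l=3000$, the smooth term (\ref{smooth}) is $-0.02$, the amplitude of (\ref{shift}) is $0.005$, and the cosmic variance is $0.018$. The total has the reported size, but about four fifths of it can be absorbed into the primordial spectrum. This comparison is only indicative, because {\it M\'esz\'aros} [2017] does not state $\eta_s$ and the other paper treats neutrinos differently.

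Although (\ref{shift}) lies below the cosmic variance at this multipole, it is coherent over many multipoles. For Gaussian full-sky maps, the Fisher information on $\xi$ is
\[
\mathcal F=\sum_{l\le L}\frac{2l+1}2\operatorname{Tr}\big[(\mathbf C_l^{-1}\partial_\xi\mathbf C_l)^2\big].
\]
Since $\Omega=O(l^{-1/2})$, equations (\ref{Cl}) and (\ref{dC}) give for the trace
\[
\Big(\frac{3\theta_sl}{1-f}\Big)^2\Big[(\im\Omega)^2\Big(\frac1{S_T^2}+\frac1{S_E^2}\Big)
+\frac{2(\re\Omega)^2}{S_TS_E}\Big]+O(\sqrt l\ln l).
\]
In the sum over $l$, both $(\re\Omega)^2$ and $(\im\Omega)^2$ average to $1/(2\theta_sl)$. Thus
\begin{equation}\label{fisher}
\mathcal F=\frac{9\theta_s}{2(1-f)^2}\int_0^L\Big(\frac1{S_T}+\frac1{S_E}\Big)^2l^2\,dl\;
\Big[1+O\Big(\frac{\ln L}{\sqrt L}\Big)\Big].
\end{equation}
For the temperature alone, the term $1/S_E$ is absent.

The leading term of (\ref{fisher}) is unchanged if the primordial amplitude and index are fitted together with $\xi$. Their relative effect on $\mathbf C_l$ is smooth in $l$ at leading order, so its product with the oscillating term in (\ref{dC}) averages to zero. For $l_D\ll L\ll\theta_sl_D^2$, the $1\sigma$ sensitivity $\xi_{min}=\mathcal F^{-1/2}$ is
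\begin{equation}\label{ximin}
\xi_{min}\approx(1-f)\sqrt{\frac5{18\theta_s}}\;\frac{l_D}{L^{5/2}}
\approx1.2\times10^{-5}\,(1-f)\Big(\frac{3000}L\Big)^{5/2}.
\end{equation}
It is twice as large without polarization. For $f=0.41$ and $L=3000$ we get $\xi_{min}\approx7\times10^{-6}$.

\section{Conclusion}

We have solved the equations for scalar perturbations with a radiation-like solid at long and short wavelengths, for finite shear modulus and with free-streaming neutrinos. The acoustic amplitude and phase are given exactly by (\ref{Z0}) and (\ref{series}), and the small-angle spectra by (\ref{Cl}).

The solution changes the earlier picture at both ends of the spectrum. At large angles, massless neutrinos cancel the stress that caused the effect found by {\it Balek and \v{S}kovran} [2015]. Neutrino masses should restore a part of it at late times, as they do for magnetic fields [{\it Adamek et al.}, 2011]; we have not computed this part. At small angles, the signal that remains when the primordial spectrum is left free is the shift of the peaks. With cosmic variance as the only noise, multipoles below 3000 probe $\xi\sim10^{-5}$, whereas the earlier criterion required $l\gtrsim3000$ to reach $10^{-4}$.

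Formula (\ref{ximin}) is an ideal sensitivity and not a bound from data. Like the earlier work, it uses a hydrodynamic description of photons and a fixed background, and it omits lensing and foregrounds. The fixed background matters, because (\ref{Cl}) shows that a change in the distance $D$ shifts the peaks in the same way as $\xi$ does. Reaching (\ref{ximin}) therefore requires an independent determination of the background parameters. Finally, we have established the order of the error terms but not their constants, so the quoted numbers are leading-order values.

\vskip 1cm\noindent{\Large\bf References}
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

Adamek J., Durrer R., Fenu E., Vonlanthen M., A large scale coherent magnetic field: interactions with free streaming particles and limits from the CMB, arXiv:1102.5235 (2011)

Balek V., \v{S}kovran M., Cosmological perturbations in the presence of a solid with positive pressure, arXiv:1401.7004 (2014)

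Balek V., \v{S}kovran M., Effect of radiation-like solid on CMB anisotropies, {\it Class. Quant. Grav.} {\bf 32}, 015015 (2015), arXiv:1402.4434

Bashinsky S., Seljak U., Signatures of relativistic neutrinos in CMB anisotropy and matter clustering, {\it Phys. Rev.} {\bf D69}, 083002 (2004)

Battye R. A., Moss A., Cosmological perturbations in elastic dark energy models, {\it Phys. Rev.} {\bf D76}, 023005 (2007)

Bucher M., Spergel D. N., Is the dark matter a solid? {\it Phys. Rev.} {\bf D60}, 043505 (1999)

Dicus D. A., Repko W. W., Comment on ``Damping of tensor modes in cosmology'', {\it Phys. Rev.} {\bf D72}, 088302 (2005)

Endlich S., Nicolis A., Wang J., Solid inflation, {\it JCAP} {\bf 1310}, 011 (2013)

Giovannini M., Spectator stresses and CMB observables, arXiv:0912.4427 (2009)

Gruzinov A., Elastic inflation, {\it Phys. Rev.} {\bf D70}, 063518 (2004)

Hu W., Sugiyama N., Small-scale cosmological perturbations: an analytic approach, {\it Astrophys. J.} {\bf 471}, 542 (1996)

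Kojima K., Kajino T., Mathews G. J., Generation of curvature perturbations with extra anisotropic stress, {\it JCAP} {\bf 1002}, 018 (2010), arXiv:0910.1976

Ma C.-P., Bertschinger E., Cosmological perturbation theory in the synchronous and conformal Newtonian gauges, {\it Astrophys. J.} {\bf 455}, 7 (1995)

M\'esz\'aros P., Effect of radiation-like solid on CMB anisotropies, arXiv:1708.00237 (2017)

M\'esz\'aros P., Balek V., Effect of radiation-like solid on small-scale CMB anisotropies, arXiv:1701.09061 (2017)

Mukhanov V., CMB-slow, or how to estimate cosmological parameters by hand, {\it Int. J. Theor. Phys.} {\bf 43}, 623 (2004), astro-ph/0303072

Planck Collaboration, Planck 2018 results. VI. Cosmological parameters, {\it Astron. Astrophys.} {\bf 641}, A6 (2020)

Zaldarriaga M., Harari D. D., Analytic approach to the polarization of the cosmic microwave background in flat and open universes, {\it Phys. Rev.} {\bf D52}, 3276 (1995)

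\end{document}
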